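\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oZ}{{}^{\circ}\mathcal{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
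\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\red}{red}

\begin{document}
\title[CM points and components of special cycles]{CM points and connected components of special cycles modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Madapusi's theorem on the connected components of the mod $p$ fibers of special cycles on GSpin Shimura varieties, and hence of the irreducibility of the moduli of polarized K3 surfaces in every degree and characteristic. Each component is shown to contain an ordinary CM point of a particular kind, and these points are joined to one another by smaller Shimura varieties with good reduction.
\end{abstract}

\maketitle

\section*{Introduction}

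This note gives a new proof of a theorem of Madapusi~\cite{M}: on a GSpin Shimura variety, the geometric components of a special cycle of small codimension stay irreducible modulo $p$, once a degenerate locus is removed. That theorem enters the proof by Howard and Madapusi of Kudla's modularity conjecture on integral models~\cite{HM2}.

Its most concrete consequence concerns the stack $\mathsf{M}^\circ_{2d}$ over $\Z$ of K3 surfaces with a primitive polarization of degree $2d$.

\begin{introthm}[Madapusi]\label{thm:k3}
The stack $\mathsf{M}^\circ_{2d,\overline{\F}_p}$ is irreducible for all $d\geq 1$ and all primes $p$.
\end{introthm}

The case of odd $p$ with $p^2\nmid d$ goes back to~\cite{MP1}.

For the general statement, let $V_\Z$ be a quadratic lattice of signature $(n,2)$ that is self-dual at $p$, and let $\cS$ be the integral canonical model over $\Z_{(p)}$ of its GSpin Shimura variety. Each geometric point $x$ of $\cS$ has a lattice $V(x)$ of special endomorphisms. For a positive definite lattice $\Lambda$, the special cycle $\cZ(\Lambda)\to\cS$ classifies isometric embeddings $\Lambda\to V(x)$. Let $\oZ(\Lambda)$ be the open part where the embedding is primitive.

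\begin{introthm}[Madapusi]\label{thm:main}
Suppose that $r=\rank\Lambda$ satisfies $r\leq (n-4)/2$.
\begin{enumerate}
\item $\oZ(\Lambda)$ is normal, flat over $\Z_{(p)}$, and of pure dimension $n-r+1$.
\item $\oZ(\Lambda)_{\F_p}$ is geometrically normal and of pure dimension $n-r$.
\item The natural map $\pi_0\bigl(\oZ(\Lambda)_{\overline{\F}_p}\bigr)\to\pi_0\bigl(\oZ(\Lambda)_{\overline{\Q}}\bigr)$ is bijective.
\end{enumerate}
\end{introthm}

Parts (1) and (2) come from~\cite{HM1,HM2}. They are quoted in~\cite{M}, along with the density of the ordinary locus, and I quote them too. What is proved in~\cite{M}, and again here, is (3). When $\Lambda$ is maximal at $p$ it follows from the compactifications of~\cite{MP3}. Otherwise $\oZ(\Lambda)$ need not be finite over $\cS$, and that argument fails. Madapusi proceeds by induction on the discriminant, one inclusion of index $p$ at a time. He computes a Hecke correspondence in Serre--Tate coordinates and relates it to a quotient of an Igusa tower. He then controls the monodromy of that quotient by a method of Chai and Hida, which uses a version of Tate's theorem with Hodge tensors. The proof below needs none of these steps.

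The idea is easiest to describe for K3 surfaces. However divisible the degree is by $p$, the polarization can belong to a larger lattice of divisor classes whose discriminant is prime to $p$. The families on which this happens have good reduction, so they stay connected modulo $p$. There are enough of them to join any two ordinary surfaces of Picard number $20$. It remains to find one such surface on each component. This is a question about isogeny classes, so it can be moved to a degree where irreducibility is known.

For Theorem~\ref{thm:main}, fix a component $Y$ of the complex fiber, with closure $\cY$ in $\oZ(\Lambda)$. Rational negative planes orthogonal to $\Lambda$ give CM points of $Y$, and a linear independence condition modulo $p$ singles out the \emph{good} planes. There are two steps.
\begin{itemize}
\item The points given by good planes all reduce into one connected component of $\cY_{\overline{\F}_p}$. The reason is that two good planes in general position lie in a common sublattice that is self-dual at $p$.
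\item Every component of $\cY_{\overline{\F}_p}$ contains such a reduction. Here I use one Hecke correspondence, from $\Lambda$ to a maximal overlattice, and I only need to know that it is finite over the ordinary locus.
\end{itemize}

The comparison with a maximal lattice over the ordinary locus is taken from~\cite{M}, which follows de Jong~\cite{dJ} in this. The finiteness of ordinary isogeny correspondences is classical for Siegel varieties~\cite[Ch.~VII, \S4]{FC}. The ordinary CM points used here are hypersymmetric in the sense of Chai and Oort~\cite{CO}, and one such point serves in~\cite{M} as the base point of the monodromy argument. Passing smaller Shimura varieties through them is in the spirit of Chai's ``Hilbert trick''~\cite{Ch}. What is new, as far as I know, is that the two steps above can replace the monodromy argument.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:cycles} states the results on integral models that I quote, and recalls the case of maximal lattices.
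\item Section~\ref{sec:ord} proves two lemmas about ordinary points.
\item Section~\ref{sec:main} carries out the two steps and deduces both theorems.
\end{itemize}

\section*{Conventions}

\begin{enumerate}
\item The prime $p$ is fixed, and $p=2$ is allowed. We put $k=\overline{\F}_p$ and $W=W(k)$.

\item A lattice carries a $\Z$-valued quadratic form $Q$, with bilinear form $[a,b]=Q(a+b)-Q(a)-Q(b)$. It is \emph{self-dual at $p$} if this bilinear form is non-degenerate modulo $p$. It is \emph{maximal at $p$} if it has no overlattice of index $p$. The first property implies the second. A sublattice is \emph{primitive} if the quotient is torsion-free.

\item We identify $\CC$ with an algebraic closure of $W[1/p]$. We write $E\subset\CC$ for a finite extension of $W[1/p]$ and $\cO$ for its ring of integers, whose residue field is $k$. We enlarge $E$ as needed, so that the finitely many complex varieties, maps and points under discussion are defined over it. If a complex point $y$ of a separated $\cO$-scheme extends to an $\cO$-point for large $E$, then $\red(y)$ is the resulting $k$-point.

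\item\label{conv:pi0} Let $\cX$ be flat and of finite type over $\Z_{(p)}$, with geometrically normal fibers. Then $\cX_\cO$ is normal. Its connected components are therefore integral, and they are the closures $\cY$ of the connected components $Y$ of $\cX_\CC$. This defines the natural map $\pi_0(\cX_k)\to\pi_0(\cX_\CC)=\pi_0(\cX_{\overline{\Q}})$. It is bijective exactly when each $\cY_k$ is non-empty and connected, or equivalently irreducible.
\end{enumerate}

\section{Special cycles on GSpin Shimura varieties}\label{sec:cycles}

\subsection{Background on integral models}

Everything in this subsection is known. General references are~\cite{MP2}, \cite[\S4]{AGHM}, \cite[\S\S6--7]{HM1} and~\cite[\S\S2--3]{HM2}.

\subsubsection{}\label{sss:model}
Let $V_\Z$ be as in the introduction, with $n\geq4$. Put $V=V_\Z\otimes\Q$ and $G=\GSpin(V)$, and write $\Cl$ for Clifford algebras. Let $K=K_pK^p$ be a compact open subgroup of $G(\Af)\cap\Cl(V_{\widehat{\Z}})^\times$ with $K_p=\GSpin(V_{\Z_p})(\Z_p)$. The model $\cS$ of level $K$ is smooth over $\Z_{(p)}$ of relative dimension $n$~\cite{Ki,KM}. It carries the polarized Kuga--Satake abelian scheme $\cA$. By construction, the resulting map to a Siegel moduli stack is finite.

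A polarization extends to any abelian scheme model over a discrete valuation ring. So we have the following \emph{extension property}. Let $\cX$ be finite over $\cS_\cO$, and let $R\supset\cO$ be a discrete valuation ring with fraction field $F$. Then $x\in\cX(F)$ extends to $\cX(R)$ if and only if $\cA_x$ has good reduction over $R$.

A point $x$ of characteristic $p$ is \emph{ordinary} if $\cA_x$ is. For an $\cS$-scheme $\cX$, we write $\cX^{\ord}$ for the open subscheme obtained by deleting the non-ordinary points of the special fiber. It contains the whole generic fiber.

\subsubsection{}\label{sss:cycles}
For a geometric point $x$ of $\cS$, the special endomorphisms form a subgroup $V(x)\subset\End(\cA_x)$ with torsion-free quotient. It is a positive definite lattice for the form $Q(f)=f\circ f$. For a positive definite lattice $L$, the stack $\cZ(L)$ of pairs $(x,\iota)$, with $\iota:L\to V(x)$ isometric, is finite and unramified over $\cS$. In particular, special endomorphisms specialize injectively. The open substack $\oZ(L)$ is the complement of the cycles $\cZ(L')$ for the proper overlattices $L'$ of $L$. Its geometric points are those where $\iota(L)$ is primitive in $V(x)$.

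Shrinking $K^p$ replaces $\oZ(L)$ by a finite \'etale cover. Each connected component of the cover over $\cO$ surjects onto a connected component of $\oZ(L)_\cO$. By Convention~(\ref{conv:pi0}), it is enough to prove Theorem~\ref{thm:main}(3) for the cover. So we assume that $K$ is neat, and $\cS$ and $\cZ(L)$ are then schemes.

\subsubsection{}\label{sss:complex}
Fix one component $D$ of the Hermitian domain of $G$, and identify it with the space of negative definite planes in $V_\R$. For $g\in G(\Af)$, the lattice $V_g=V\cap gV_{\widehat{\Z}}$ is self-dual at $p$. A plane $z\in D$ gives a point $x=[z,g]\in\cS(\CC)$ with
\[
V(x)=V_g\cap z^\perp.
\]
The rational Hodge structure of $\cA_x$ is $\Cl(V)$, with complex structure given by left multiplication by $\Cl^+(z)\simeq\CC$. It does not depend on $g$.

For a primitive positive definite sublattice $L\subset V_g$, put $D_L=\{z\in D: z\perp L\}$. The image of $D_L$ under $z\mapsto([z,g],\text{inclusion})$ is a connected component
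\[
Y(L,g)=\Gamma\backslash D_L
\]
of $\oZ(L)_\CC$, where $\Gamma$ is an arithmetic subgroup of $\GSpin(L_\Q^\perp)(\Q)$. Every component arises in this way from some $g$ and some primitive embedding $L\subset V_g$. Over $\Q$, the scheme $\oZ(L)_\Q$ is a disjoint union of Shimura varieties for $\GSpin(L_\Q^\perp)$~\cite[\S2.3]{HM2}.

\subsubsection{}\label{sss:cris}
Let $x\in\cS(k)$, and let $H$ be the contravariant Dieudonn\'e module of $\cA_x$. Let $\varphi$ denote conjugation by Frobenius on $\End_W(H)[1/p]$. We use the following facts from~\cite[\S\S4--5]{MP2} and~\cite[\S4.3]{AGHM}.
\begin{enumerate}
\item[(a)] There is a direct summand $\bV_x\subset\End_W(H)$ of rank $n+2$, self-dual for the form $Q(f)=f\circ f$, such that $\bV_x[1/p]$ is stable under $\varphi$ and $V(x)=\End(\cA_x)\cap\bV_x$.
\item[(b)] The elements of $\bV_x/p\bV_x$ that preserve the Hodge filtration of $H/pH$ form a hyperplane $\Fil^0$. It is the orthogonal of an isotropic line $\Fil^1$.
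\item[(c)] The completion of $\cZ(L)_W$ at $(x,\iota)$ is cut out by $\rank L$ equations in the completion of $\cS_W$ at $x$. The tangent space of $\cS_k$ at $x$ is $\Hom(\Fil^1,\Fil^0/\Fil^1)$. The tangent space of $\cZ(L)_k$ consists of the maps whose image is orthogonal to $\iota(L)$.
\end{enumerate}

We also quote two theorems, both of which are inputs to~\cite{M} as well.

\begin{proposition}[Howard--Madapusi]\label{prop:HM}
If $\rank\Lambda\leq(n-4)/2$, then parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold, and the ordinary points are dense in $\oZ(\Lambda)_k$.
\end{proposition}

Parts (1) and (2) are in~\cite[Proposition 3.2.4]{HM2}. The proof given there shows that the open locus called $\cZ^{\mathrm{pr}}(\Lambda)$ is dense in the special fiber, and the ordinary points are dense in that locus by~\cite[Proposition 7.1.2]{HM1}. The paper~\cite{HM2} also makes use of Theorem~\ref{thm:main}(3), but these local statements do not depend on it.

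\begin{proposition}[{\cite[Corollary 4.1.11]{MP3}}]\label{prop:toroidal}
Let $\cX$ be the normalization of a Siegel moduli space over $\Z_{(p)}$ in a Shimura variety of Hodge type with reflex field $\Q$. If $\cX_{\F_p}$ is geometrically normal, then $\pi_0(\cX_k)\to\pi_0(\cX_\CC)$ is bijective.
\end{proposition}

This is Zariski's connectedness theorem, applied to the compactification of~\cite[Theorem 1]{MP3}.

\subsection{Maximal and self-dual lattices}

Let $L$ be a positive definite lattice.

\begin{lemma}\label{lem:closed}
The open subscheme $\oZ(L)^{\ord}_k$ is closed in $\cZ(L)^{\ord}_k$. If $L$ is maximal at $p$, then $\oZ(L)$ is closed in $\cZ(L)$.
\end{lemma}

\begin{proof}
A geometric point $(x,\iota)$ lies outside $\oZ(L)$ exactly when $\iota(\lambda)$ is divisible by $\ell$ for some prime $\ell$ and some $\lambda\in L\smallsetminus\ell L$. Equivalently, $\iota(\lambda)$ kills $\cA_x[\ell]$. It suffices to show that each such condition is open.

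For $\ell\neq p$ this holds because $\cA[\ell]$ is finite \'etale. If $L$ is maximal at $p$, then $\ell=p$ cannot occur, and the second assertion follows.

Over $\cZ(L)_k^{\ord}$, the group $\cA[p]$ is canonically an extension of a finite \'etale group scheme by the Cartier dual of one. The extension splits canonically on geometric fibers. So an endomorphism kills $\cA_x[p]$ if and only if it vanishes on both pieces at $x$, which is again an open condition.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $L$ is self-dual at $p$, then $\cZ(L)$ is smooth over $\Z_{(p)}$.
\end{lemma}

\begin{proof}
At a $k$-point $(x,\iota)$, the map $L\otimes k\to\Fil^0/\Fil^1$ respects the bilinear forms. Its source is non-degenerate, so it is injective. By~\ref{sss:cris}(c), the $\rank L$ local equations of $\cZ(L)$ have independent differentials on $\cS_k$. Now apply the Jacobian criterion. The generic fiber is smooth by~\ref{sss:complex}.
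\end{proof}

The next statement is the known case of Theorem~\ref{thm:main}; compare~\cite[\S5.6]{M}.

\begin{proposition}\label{prop:maximal}
Suppose that $L$ is maximal at $p$ and of rank at most $(n-4)/2$, or that it is self-dual at $p$ and of rank at most $n-4$. Then the closure in $\oZ(L)_\cO$ of any connected component of $\oZ(L)_\CC$ is normal, is finite over $\cS_\cO$, and has irreducible special fiber.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:HM} or Lemma~\ref{lem:smooth}, the scheme $\oZ(L)$ is flat with geometrically normal fibers. By Lemma~\ref{lem:closed} it is finite over $\cS$. It is therefore the normalization of the Siegel moduli space in $\oZ(L)_\Q$, which is a disjoint union of Shimura varieties of Hodge type. Apply Proposition~\ref{prop:toroidal}.
\end{proof}

\section{Ordinary points and isogenies}\label{sec:ord}

Both lemmas of this section are of a familiar kind. We prove them in the form that we need.

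\subsection{Special endomorphisms of an ordinary point}

\begin{lemma}\label{lem:selfdual}
Let $x\in\cS(k)$ be ordinary, with $\rank V(x)\geq n$. Then $V(x)$ has rank $n$ and is self-dual at $p$.
\end{lemma}

\begin{proof}
We have $H=H_0\oplus H_1$, where Frobenius acts on $H_i$ as $p^i$ times a bijection. The Hodge filtration is $H_1/pH_1$. Thus $\End_W(H)$ is the direct sum of its parts of slopes $-1,0,1$. The slope $0$ part is $\End_W(H_0)\oplus\End_W(H_1)$, and $\varphi$ is bijective on it. Since $\bV_x$ is a direct summand spanning a sub-isocrystal, it inherits a decomposition
\[
\bV_x=\bV_{-1}\oplus\bV_0\oplus\bV_1,\qquad \varphi(\bV_0)=\bV_0.
\]
The form is compatible with $\varphi$, so $\bV_i\perp\bV_j$ unless $i+j=0$. Hence $\bV_0$ is self-dual, and $\bV_{1}$ and $\bV_{-1}$ have equal rank. This rank is positive by~\ref{sss:cris}(b), because $\bV_0$ preserves the Hodge filtration. As $k$ is algebraically closed, $\bV_0$ is spanned by its $\varphi$-invariants. So $U=\bV_0^{\varphi=1}$ is a self-dual $\Z_p$-lattice of rank at most $n$, and it contains $V(x)$.

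Elements of $U$ are endomorphisms of the $p$-divisible group of $\cA_x$. So if $f\in V(x)\cap pU$, then $f$ kills $\cA_x[p]$, and hence $f\in pV(x)$. Thus $V(x)/pV(x)\to U/pU$ is injective. Comparing dimensions and using Nakayama's lemma, we find that $V(x)\otimes\Z_p=U$ and that the rank is $n$.
\end{proof}

\subsection{Finiteness of isogeny correspondences}

\begin{lemma}\label{lem:finite}
Let $\cX_1$ and $\cX_2$ be finite over $\cS_\cO$. Let $T$ be an integral $E$-variety with finite maps to $\cX_{1,E}$ and $\cX_{2,E}$, such that the two pullbacks of $\cA$ to $T$ are isogenous. Then the reduced closure $\cT$ of the image of $T$ in $\cX_1^{\ord}\times_\cO\cX_2^{\ord}$ is finite over both factors.
\end{lemma}

\begin{proof}
Let $F$ be the function field of $T$, a finite extension of that of $\cT$. Let $\phi:A_1\to A_2$ be an isogeny between the two pullbacks of $\cA$ to $F$, and let $m$ be its degree.

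Let $R\supset\cO$ be a discrete valuation ring with fraction field $F$. By~\ref{sss:model}, the map $\Spec F\to\cX_i^{\ord}$ extends over $R$ if and only if $A_i$ has good reduction, and this reduction is ordinary in case the residue characteristic is $p$. These conditions are invariant under isogeny, so they do not depend on $i$. Every discrete valuation of the function field of $\cT$ extends to $F$. The valuative criterion, in the form of~\cite[Tag 0208]{St}, now shows that both projections from $\cT$ are proper.

The projections are finite on the generic fiber, which is the image of $T$. By symmetry, it remains to show that a given $x_1\in\cX_1^{\ord}(k)$ occurs in only finitely many points $(x_1,x_2)\in\cT(k)$. The local ring of $\cT$ at such a point is dominated by some $R$ as above. Extend $\phi$ to the abelian schemes over $R$ and reduce it. This gives an isogeny $\cA_{x_1}\to\cA_{x_2}$ of degree $m$ over an extension of $k$, and hence over $k$.

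Since $\cA_{x_1}$ is ordinary, $\cA_{x_1}[m]$ is the product of a constant group and a connected diagonalizable group. It therefore has finitely many subgroup schemes, which leaves finitely many possibilities for $\cA_{x_2}$. Up to automorphisms, an abelian variety has finitely many polarizations of a given degree~\cite{NN}. As $\cX_2$ is finite over the Siegel moduli stack, there are finitely many $x_2$.
\end{proof}

\section{Components of special cycles}\label{sec:main}

Let $\Lambda$ have rank $r\leq(n-4)/2$. Fix a connected component $Y=Y(\Lambda,g)$ of $\oZ(\Lambda)_\CC$, so that $\Lambda$ is a primitive sublattice of $V_g$. Let $\cY$ be its closure in $\oZ(\Lambda)_\cO$. By Proposition~\ref{prop:HM} and Convention~(\ref{conv:pi0}), $\cY$ is open and closed in $\oZ(\Lambda)_\cO$, and we must show that $\cY_k$ is non-empty and connected.

\subsection{CM points}

Let $N=V_g\cap\Lambda^\perp$, a lattice of signature $(n-r,2)$.

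\subsubsection{}\label{sss:CM}
A negative definite plane $P\subset N_\Q$ gives an element $P_\R\in D_\Lambda$, and so a point $y_P\in Y$. Its lattice of special endomorphisms is $V_g\cap P^\perp$, of rank $n$. The algebra $\Cl^+(P)$ is an imaginary quadratic field. By~\ref{sss:complex}, the Hodge structure $\Cl(V)$ at $y_P$ is a sum of copies of $\Cl^+(P)$. So $\cA_{y_P}$ is isogenous to a power of an elliptic curve with complex multiplication by this field, and it has good reduction for large $E$. The reduction is ordinary if $p$ splits in $\Cl^+(P)$, that is, if $P\otimes\Q_p$ is a hyperbolic plane.

By the extension property, $\red(y_P)$ exists in $\cZ(\Lambda)(k)$. It need not lie in $\oZ(\Lambda)$.

\begin{definition}
Let $\overline{N}$ be the quotient of $N/pN$ by the radical of its bilinear form. A negative definite plane $P\subset N_\Q$ is \textbf{good} if the image $\overline{P}$ of $P\cap N$ in $\overline{N}$ has dimension $2$.
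\end{definition}

\begin{remark}\label{rem:good}
The subspace $N/pN$ has codimension $r$ in the non-degenerate space $V_g/pV_g$. Its radical thus has dimension at most $r$, and
\[
\dim\overline{N}\geq n+2-2r\geq 6.
\]
Every two-dimensional subspace of $\overline{N}$ equals $\overline{P}$ for some good $P$. Indeed, lift a basis of it to $u,v\in N$, and choose $a,b\in N$ spanning a negative definite plane. For large $j$, the plane spanned by $u+p^ja$ and $v+p^jb$ is negative definite, and it has the required image.
\end{remark}

\subsection{Joining CM points}

\begin{proposition}\label{prop:join}
The points $\red(y_P)$, for $P$ good, all lie in $\cY_k$ and belong to a single connected component of it.
\end{proposition}

\begin{proof}
Let $P$ and $P'$ be good. By Remark~\ref{rem:good}, there is a good plane whose image in $\overline{N}$ meets $\overline{P}+\overline{P'}$ trivially. Comparing each of $P$ and $P'$ with this third plane, we reduce to the case $\overline{P}\cap\overline{P'}=0$.

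Bases of $P\cap N$ and $P'\cap N$ then give four independent vectors of $\overline{N}$. Complete them to a family in $N$ that maps to a basis of $\overline{N}$, and let $M\subset N$ be its span. The Gram matrix of this family is invertible modulo $p$, so $M$ is self-dual at $p$. Put
\[
L=V_g\cap M^\perp.
\]
This is a primitive sublattice of $V_g$ of rank at most $n-4$, and it contains $\Lambda$. It is positive definite because it is orthogonal to $P$. It is self-dual at $p$ because $V_g\otimes\Z_p$ is the orthogonal sum of $M\otimes\Z_p$ and $L\otimes\Z_p$.

Let $\cY_L$ be the closure of $Y(L,g)$ in $\oZ(L)_\cO$. By Proposition~\ref{prop:maximal}, it is finite over $\cS_\cO$ and has connected special fiber. Since $\Lambda$ is primitive in $L$, restriction to $\Lambda$ maps $\oZ(L)$ to $\oZ(\Lambda)$. It carries $Y(L,g)$ into $Y$, and so gives a map
\[
\cY_L\to\cY.
\]
Both $P$ and $P'$ are orthogonal to $L$, so $y_P$ and $y_{P'}$ lift to $Y(L,g)$. By~\ref{sss:CM} and the extension property, the lifts have reductions in $\cY_L(k)$. Hence $\red(y_P)$ and $\red(y_{P'})$ lie in the image of the connected scheme $\cY_{L,k}$ in $\cY_k$.
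\end{proof}

\subsection{A CM point on every component}

\begin{proposition}\label{prop:exist}
Every irreducible component $C$ of $\cY_k$ contains an ordinary point $(x,\iota)$ with $\rank V(x)\geq n$.
\end{proposition}

\begin{proof}
We first construct a correspondence. Choose an overlattice $\Lambda'\supset\Lambda$ of $p$-power index that is maximal at $p$. Then $\Lambda'\otimes\Z_p$ lies in a maximal $\Z_p$-lattice of $V_{\Q_p}$. All maximal lattices are isometric~\cite[Theorem 91:2]{OM}, and $V_{\Z_p}$ is one of them. As $V_{\Z_p}$ is stable under the reflection in a vector of unit norm, they form a single orbit under $\SO(V)(\Q_p)$, and so under $G(\Q_p)$. Changing $g$ only at $p$, we thus find $g'$ with $\Lambda'\subset V_{g'}$. This inclusion is primitive at $p$ by maximality, and at the other primes because nothing has changed there.

Let $\cY'$ be the closure of $Y'=Y(\Lambda',g')$ in $\oZ(\Lambda')_\cO$. By Proposition~\ref{prop:maximal}, it is normal and finite over $\cS_\cO$, and $\cY'_k$ is irreducible of dimension $n-r$. Let $\cX\supset\cY$ be the closure of $Y$ in the whole of $\cZ(\Lambda)_\cO$. It too is finite over $\cS_\cO$.

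Since $D_{\Lambda'}=D_\Lambda$, we have $Y=\Gamma\backslash D_\Lambda$ and $Y'=\Gamma'\backslash D_\Lambda$ for two arithmetic subgroups of $\GSpin(N_\Q)(\Q)$. The Hecke correspondence $T=(\Gamma\cap\Gamma')\backslash D_\Lambda$ is a finite cover of both. The two pullbacks of $\cA$ to $T$ have the same rational variation of Hodge structure, so they are isogenous. Lemma~\ref{lem:finite} gives an integral scheme $\cT$ with finite maps
\[
\cX^{\ord}\xleftarrow{\ s\ }\cT\xrightarrow{\ t\ }(\cY')^{\ord}.
\]
Both are dominant, and hence surjective.

The set $C^{\ord}$ is non-empty and of dimension $n-r$ by Proposition~\ref{prop:HM}. It is closed in $\cX_k^{\ord}$ by Lemma~\ref{lem:closed}. Choose an irreducible closed subset $\widetilde{C}\subset\cT_k$ with $s(\widetilde{C})=C^{\ord}$. Then $t(\widetilde{C})$ is closed and of dimension $n-r$. Since $\cY'_k$ is irreducible of that dimension,
\[
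t(\widetilde{C})=(\cY')^{\ord}_k.
\]

The space $N\otimes\Q_p$ has dimension at least $5$, so it contains a hyperbolic plane. By weak approximation at $p$ and $\infty$ for a pair of vectors, there is a negative definite plane $P\subset N_\Q$ with $P\otimes\Q_p$ hyperbolic. Let $y'\in Y'$ be the point that it defines. As in~\ref{sss:CM}, $\red(y')$ exists in $\cY'(k)$ and is ordinary. So $\red(y')=t(\xi)$ for some $\xi\in\widetilde{C}(k)$.

The going-down theorem applies to $t$, since its source is integral and its target is normal. Hence $\xi$ is a specialization of a point of $\cT$ above $y'$. That point comes from a point of $T$ above $y'$, which is represented by $\gamma P_\R$ for some $\gamma\in\Gamma'$. The plane $\gamma P$ is again rational, and
\[
\red(y_{\gamma P})=s(\xi)\in C^{\ord}.
\]
The special endomorphisms of $y_{\gamma P}$ have rank $n$ and specialize injectively, so $s(\xi)$ is the required point.
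\end{proof}

The plane $\gamma P$ need not be good. We finish by lifting the same $k$-point in a different way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are in Proposition~\ref{prop:HM}. Good planes exist by Remark~\ref{rem:good}, so Proposition~\ref{prop:join} shows that $\cY_k$ is non-empty. By the same proposition, $\cY_k$ is connected if each irreducible component $C$ contains $\red(y_P)$ for some good $P$.

Take $(x,\iota)\in C(k)$ as in Proposition~\ref{prop:exist}, and put $L=V(x)$. By Lemma~\ref{lem:selfdual}, $L$ has rank $n$ and is self-dual at $p$. By Lemma~\ref{lem:smooth}, the point $(x,\mathrm{id})\in\cZ(L)(k)$ lifts to $\cZ(L)(\cO)$. Restricting along $\iota$ gives an $\cO$-point of $\cZ(\Lambda)$ that lifts $(x,\iota)$. It factors through $\cY$, because $\cY$ is open in $\cZ(\Lambda)_\cO$.

Its generic point therefore lies in $Y$. It is represented by some $z\in D_\Lambda$, and $L$ embeds isometrically in its lattice of special endomorphisms $V_g\cap z^\perp$. Since $L$ has rank $n$, we get $z=P_\R$ for the rational plane $P=L_\Q^\perp\subset N_\Q$. The lattice $P\cap N=V_g\cap L^\perp$ is self-dual at $p$, because $V_g$ and $L$ are. Its reduction modulo $p$ is thus a non-degenerate plane in $N/pN$, and meets the radical trivially. So $P$ is good, and $\red(y_P)=(x,\iota)\in C$.
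\end{proof}

\subsection{Application to K3 surfaces}

Theorem~\ref{thm:k3} follows from the case $r=1$ by the argument of~\cite[\S5.7]{M}, which we recall.

\subsubsection{}\label{sss:period}
Let $\mathbb{H}$ be the hyperbolic plane over $\Z$. Let $B$ be $\Z^2$ with the positive definite form $Q(a,b)=da^2+ab+pb^2$, whose Gram determinant $4dp-1$ is prime to $p$. Then $V_\Z=B\oplus\mathbb{H}^{2}\oplus E_8^{2}$ has signature $(20,2)$ and is self-dual at $p$. Its primitive sublattice $\Z(1,0)\oplus\mathbb{H}^2\oplus E_8^2$ is, up to sign, the primitive cohomology lattice of a polarized K3 surface of degree $2d$. Let $\Lambda$ be the orthogonal complement of this sublattice. It has rank $1$.

Let $\mathsf{M}$ be the smooth locus of $\mathsf{M}^\circ_{2d}$ over $\Z_{(p)}$. We quote three facts from~\cite[\S\S3, 5]{MP1}, extended to $p=2$ in~\cite[Proposition A.12]{KM} and~\cite{MP4}.
\begin{itemize}
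\item $\mathsf{M}$ is dense in both fibers of $\mathsf{M}^\circ_{2d,\Z_{(p)}}$.
\item $\mathsf{M}_\CC$ is connected.
\item For small $K^p$, there is a finite \'etale surjection $\widetilde{\mathsf{M}}\to\mathsf{M}$ and a period map $\widetilde{\mathsf{M}}\to\oZ(\Lambda)$ that is an open immersion.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
The stack $\mathsf{M}_\cO$ is flat with connected generic fiber, so it is connected. Any connected component of $\widetilde{\mathsf{M}}_\cO$ therefore surjects onto it. Such a component is open in a connected component $\cY$ of $\oZ(\Lambda)_\cO$, and $\cY_k$ is irreducible by Theorem~\ref{thm:main}. Thus $\mathsf{M}_k$ is the image of an open subscheme of an irreducible scheme. It is also dense in the non-empty\footnote{For $d=1$, take a smooth double plane. For $d\geq2$, take a smooth Weierstrass K3 surface with zero section $e$ and fiber $f$, polarized by $e+(d+1)f$.} stack $\mathsf{M}^\circ_{2d,k}$, which is therefore irreducible.
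\end{proof}

\end{document}
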